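\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Kse}{K_{\tau,\epsilon}}
\newcommand{\Car}{\mathcal C}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Rre}{Re}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal Estimates for OPF Operators]{Maximal Estimates for One-Parameter Families of Operators in $\C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_\tau$ be an order 0 one-parameter family (OPF) of operators associated to a subharmonic, nonharmonic polynomial $p$. Raich proved that $T_\tau$ is bounded on $L^q(\C)$, $1<q<\infty$, uniformly in $\tau$. We show that the supremum over $\tau$ can be taken inside the norm: $f\mapsto\sup_\tau|T_\tau f|$ is bounded on $L^q(\omega)$ for every Muckenhoupt weight $\omega\in A_q$. For the second derivatives of the Green operator of the weighted $\dbar$-problem, the supremum can be taken over all $p$ of bounded degree. For fixed $\tau$ we prove weak type $(1,1)$ and a linear $A_2$ bound for an enlarged class of weights. The maximal estimate fails at $q=1$, and it fails for every $q$ if the cancellation condition in $\tau$ is dropped.
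\end{abstract}

\maketitle

\section{Introduction.}

Our aim is to prove maximal estimates for the singular integrals that occur in the $\dbar$-problem on $L^2(\C,e^{-2\tau p})$. Here $p$ is a subharmonic, nonharmonic polynomial and $\tau$ is a real parameter. After conjugation by the weight, the problem is governed by
\[
\bar Z_{\tau p}=\frac{\p}{\p\bar z}+\tau\frac{\p p}{\p\bar z},\qquad
Z_{\tau p}=\frac{\p}{\p z}-\tau\frac{\p p}{\p z},\qquad
\Box_{\tau p}=-\bar Z_{\tau p}Z_{\tau p}.
\]
Raich \cite{Rai06a} introduced one-parameter families (OPF) of operators as a calculus for this problem. He proved that a family $T_\tau$ of order 0 satisfies
\begin{equation}\label{eq:raich}
\sup_\tau\|T_\tau f\|_{L^q(\C)}\le C\|f\|_{L^q(\C)},\qquad 1<q<\infty .
\end{equation}
He also identified OPF operators with the partial Fourier transforms of the nonisotropic smoothing (NIS) operators of \cite{NRSW} on the hypersurface $\{\Imm z_2=p(z_1)\}$. We strengthen \eqref{eq:raich} to
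\begin{equation}\label{eq:goal}
\Big\|\sup_\tau|T_\tau f|\Big\|_{L^q(\C)}\le C\|f\|_{L^q(\C)},\qquad 1<q<\infty .
\end{equation}
Thus $\tau$ may be chosen as an arbitrary measurable function of the point at which $T_\tau f$ is evaluated. The correspondence with NIS operators is used only to supply one example.

\subsection{Earlier $L^q$ estimates.}

Christ \cite{Chr91} showed that $G_p=\Box_p^{-1}$ is bounded on $L^2(\C)$ and estimated its kernel. He proved that $Y^\alpha G_p$ is bounded on $L^q(\C)$ when $Y^\alpha$ is a product of two factors $Z_p$ or $\bar Z_p$. Berndtsson \cite{Ber96} treated $\Box_p$ as a magnetic Schr\"odinger operator, and Raich \cite{Rai06b} estimated its heat kernel. For $L^q$ estimates of more general magnetic Schr\"odinger operators, see Shen \cite{Shen96} and Ben Ali \cite{BA}.

The proof of \eqref{eq:raich} writes the kernel of $T_\tau$ as a Calder\'on-Zygmund kernel times a polynomial phase and applies the theorem of Ricci and Stein \cite{RS87}. Much more is now known about such oscillatory singular integrals. For convolution kernels, Chanillo and Christ \cite{CC87} proved weak type $(1,1)$, and Sato \cite{Sato} allowed $A_1$ weights. Krause and Lacey \cite{KL20} proved sparse bounds of type $(1,s)$, $s>1$. Rough kernels were recently treated by Chen and Ji \cite{CJ26} and by Chen and Lu \cite{CL26}. All of these results concern one operator at a time, and we know of no earlier estimate of the form \eqref{eq:goal} for OPF operators.

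\subsection{The relationship between OPF operators and Carleson operators.}

Taking a supremum over phases leads to the theorems of Carleson, Hunt and Sj\"olin, and to their extension to polynomial phases by Lie \cite{Lie20} and Zorin-Kranich \cite{ZK21}. A version on doubling metric spaces is in \cite{BDJST}. The theorem of Zorin-Kranich is the deep input to this paper, and we use it as a black box.

It does not apply to $T_\tau$ directly, because the Calder\'on-Zygmund kernel varies with $\tau$ along with the phase. This obstruction is real: \eqref{eq:goal} is false under the hypotheses that enter the proof of \eqref{eq:raich}. Our main observation concerns the cancellation condition in $\tau$, which that proof does not use. This condition forces $T_\tau$ to converge, as $\tau\to0$, to a Calder\'on-Zygmund operator $T_0$. Moreover, at each point, every $T_\tau$ is a modulated truncation of this one operator, up to an error bounded by the Hardy-Littlewood maximal function.

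\section{Main Results.}

The definitions are in Section \ref{sec:def}. Throughout, $d$ is an upper bound for $\deg p$. The \emph{structure constants} of an OPF operator are the constants in conditions (O1)--(O3) of that section.

\begin{Theorem}\label{thm:max}
Let $T_\tau$ be an OPF operator of order 0. Then $T_0=\lim_{\tau\to0}T_\tau$ exists and is a Calder\'on-Zygmund operator. If $1<q<\infty$, $\omega\in A_q$ and $f\in L^q(\omega)$, then $\tau\mapsto T_\tau f(z)$ is continuous on $\R$ for almost every $z$, and
\begin{equation}\label{eq:max}
\Big\|\sup_{\tau\in\R}|T_\tau f|\Big\|_{L^q(\omega)}\le C\|f\|_{L^q(\omega)}.
\end{equation}
The same holds for $T_\tau^*$. The constant depends only on $q$, $d$, $[\omega]_{A_q}$ and the structure constants.

Moreover, the supremum in \eqref{eq:max} may be extended over all order 0 OPF operators, with respect to all polynomials of degree at most $d$, that share the limit $T_0$ and the structure constants.
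\end{Theorem}

The last assertion means that all these functions $|T_\tau f|$ have a common majorant satisfying \eqref{eq:max}. For Christ's operators it takes the following form. Let $\mathcal P_d$ be the set of subharmonic, nonharmonic polynomials of degree at most $d$.

\begin{Theorem}\label{thm:green}
Let $Y^\alpha_p$ be one of $Z_pZ_p$, $Z_p\bar Z_p$, $\bar Z_pZ_p$, $\bar Z_p\bar Z_p$. If $1<q<\infty$, $\omega\in A_q$ and $f\in C_c^\infty(\C)$, then
\[
\Big\|\sup_{p\in\mathcal P_d}|Y_p^\alpha G_pf|\Big\|_{L^q(\omega)}\le C(q,d,[\omega]_{A_q})\,\|f\|_{L^q(\omega)}.
\]
\end{Theorem}

When $\tau$ is fixed we reach $q=1$ and allow more weights. The characteristic $[\omega]_{q,\gamma}$, defined in \eqref{eq:weights}, is at most $[\omega]_{A_q}$. It is finite for $\omega=(1+|z|)^s$ whenever $\gamma\ge|s|$.

\begin{Theorem}\label{thm:fixed}
Let $T_\tau$ be an OPF operator of order 0, and let $\tau\ne0$ and $\gamma\ge0$.
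\begin{enumerate}
\item[(a)] If $[\omega]_{1,\gamma}<\infty$, then $T_\tau$ maps $L^1(\omega)$ to $L^{1,\infty}(\omega)$, with a bound controlled by $[\omega]_{1,\gamma}$. In particular, $T_\tau$ is of weak type $(1,1)$ uniformly in $\tau$.
\item[(b)] If $1<q<\infty$, then
$\|T_\tau f\|_{L^q(\omega)}\le C\,[\omega]_{q,\gamma}^{\max\{1,1/(q-1)\}}\|f\|_{L^q(\omega)}$.
\end{enumerate}
The constants otherwise depend only on $q$, $\gamma$, $d$ and the structure constants.
\end{Theorem}

Part (a) is to be expected from \cite{CC87,Sato}. The exponent in (b) is that of the $A_2$ theorem for nonoscillatory operators \cite{Hyt12}, and it is smaller than the one obtained for general polynomial phases in \cite{KL20,CL26}. Our last result shows that Theorem \ref{thm:max} is sharp in two respects.

\begin{Theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] Let $T_\tau$ be an OPF operator of order 0 for which the kernel of $T_0$ has the form $k(z-w)$ off the diagonal. Then $f\mapsto\sup_\tau|T_\tau f|$ is of weak type $(1,1)$ if and only if $\int_{\C\setminus\{0\}}|k|<\infty$. There are such operators for which the integral diverges.
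\item[(b)] For $p=|z|^2$ there is a family that satisfies (O1), (O2) and (O4), as does its adjoint, but for which \eqref{eq:goal} fails for every $1<q<\infty$.
\end{enumerate}
\end{Theorem}

\section{Notation and Definitions.}\label{sec:def}

\subsection{Notation for operators on $\C$.}

We mostly follow \cite{Rai06a}. Set
\[
a_{jk}^z=\frac1{j!k!}\frac{\p^{j+k}p}{\p z^j\p\bar z^k}(z),\qquad
\Lambda(z,\delta)=\sum_{j,k\ge1}|a_{jk}^z|\delta^{j+k}.
\]
Let $\mu(z,\cdot)$ be the inverse function of $\Lambda(z,\cdot)$. It is comparable to the function $\mu$ of \cite{Rai06a}, with constants depending on $d$. For $\tau\neq0$, the \emph{critical radius} is $\rho_\tau(z)=\mu(z,1/|\tau|)$. The \emph{twist} is
\[
T(w,z)=-2\Imm\sum_{j\ge1}a_{j0}^z(w-z)^j,
\]
a real polynomial in $w$ of degree at most $d$. In the $w$ variable we use the operators $W_{\tau p}=\p_w+\tau\,\p p/\p w$ and $\overline W_{\tau p}=\p_{\bar w}-\tau\,\p p/\p\bar w$.

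We abbreviate $r=|z-w|$. The constants implicit in $\les$ and $\sim$ depend only on $d$, the structure constants and any exponents in play. The Hardy-Littlewood maximal operator is $M$. For a square $Q$, we write $c_Q$ for its center, $\ell(Q)$ for its side length, and $\langle f\rangle_Q$ for the mean of $f$ over $Q$.

Following Bongioanni, Harboure and Salinas \cite{BHS}, we put, for fixed $\tau\ne0$,
\begin{equation}\label{eq:weights}
[\omega]_{q,\gamma}=\sup_Q\Big(1+\frac{\ell(Q)}{\rho_\tau(c_Q)}\Big)^{-\gamma}\langle\omega\rangle_Q\,\langle\omega^{-1/(q-1)}\rangle_Q^{q-1}.
\end{equation}
When $q=1$, the last factor is $\|1/\omega\|_{L^\infty(Q)}$. We have $[\omega]_{q,0}=[\omega]_{A_q}$, and small squares show that $[\omega]_{q,\gamma}\ge1$.

\subsection{OPF operators of order 0.}

An OPF operator in the sense of \cite[\S3.2]{Rai06a} comes with approximating kernels $\Kse(z,w)$ that are smooth in $(z,w,\tau)\in\C\times\C\times\R$. Let $T_{\tau,\ep}$ be the corresponding integral operators. When the order is 0, the following conditions hold, uniformly in $\ep$, for both $\Kse(z,w)$ and $\overline{\Kse(w,z)}$.

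\begin{enumerate}
\item[(O1)] \emph{Size.} If $Y$ is $Z_{\tau p}$ or $\bar Z_{\tau p}$ acting in $z$, or $W_{\tau p}$ or $\overline W_{\tau p}$ acting in $w$, then for every $k\ge0$
\[
|\Kse(z,w)|+r\,|Y\Kse(z,w)|\le C_k\,r^{-2}\big(1+|\tau|\Lambda(z,r)\big)^{-k}.
\]
\item[(O2)] \emph{Cancellation in $w$.} If $\vp\in C_c^\infty(D(z_0,\delta))$, then
\[
\|T_{\tau,\ep}\vp\|_{L^\infty}\le C\sum_{|I|\le N_0}\delta^{|I|}\|X^I\vp\|_{L^\infty},
\]
where $X^I$ runs over products of $|I|$ factors $Z_{\tau p}$ or $\bar Z_{\tau p}$.
\item[(O3)] \emph{Cancellation in $\tau$.} With $u=t+T(w,z)$,
\[
\Big|\int_\R e^{i\tau t}\Kse(z,w)\,d\tau\Big|\le\frac{C}{\mu(z,|u|)^2\,|u|}.
\]
\item[(O4)] \emph{Approximation.} For $\vp,\psi\in C_c^\infty(\C)$, we have $\langle T_{\tau,\ep}\vp,\psi\rangle\to\langle T_\tau\vp,\psi\rangle$ as distributions in $\tau$ when $\ep\to0$.
\end{enumerate}

These are special cases of conditions (c), (d), (e) and (b) of \cite{Rai06a}, together with the adjoint condition (f). Conditions (O1) and (O2) extend to $\tau=0$ by continuity. We use nothing else from the definition, and the smoothness of $\Kse$ can be relaxed to continuity of $\Kse$ and $\nabla_{z,w}\Kse$.

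Condition (O4) determines $T_\tau$ only for almost every $\tau$. We always use the representative that is continuous in $\tau$, which is constructed in Proposition \ref{prop:T0}.

\section{Properties of $\rho_\tau(z)$ and $T(w,z)$.}

Directly from the definition,
\begin{equation}\label{eq:doub}
\lambda^2\Lambda(z,\delta)\le\Lambda(z,\lambda\delta)\le\lambda^d\Lambda(z,\delta),\qquad\lambda\ge1 .
\end{equation}
Expanding $a_{jk}^w$ around $z$, and $a_{jk}^z$ around $w$, gives
\begin{equation}\label{eq:center}
\Lambda(w,\delta)\sim\Lambda(z,\delta)\qquad\text{if }|z-w|\le\delta .
\end{equation}

\begin{Lemma}\label{lem:rho}
The function $\rho_\tau$ is positive, continuous and bounded, and $\rho_\tau\to\infty$ locally uniformly as $\tau\to0$. If $\lambda\ge1$ and $|z-w|\le\lambda\rho_\tau(z)$, then
\[
\lambda^{-d}\rho_\tau(z)\les\rho_\tau(w)\les\lambda\rho_\tau(z).
\]
\end{Lemma}

\begin{proof}
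Among the $a_{jk}^z$ with $j,k\ge1$ that do not vanish identically, one with $j+k$ maximal is a nonzero constant. This fact and the continuity of $\Lambda$ give the first sentence. For $\delta=\lambda\rho_\tau(z)$, \eqref{eq:doub} and \eqref{eq:center} give $1\les|\tau|\Lambda(w,\delta)\les\lambda^d$. Now apply \eqref{eq:doub} at $w$.
\end{proof}

\begin{Lemma}\label{lem:gauge}
Fix $z_0$. Set $\theta(w)=T(w,z_0)$ and $\tilde p(w)=\sum_{j,k\ge1}a_{jk}^{z_0}(w-z_0)^j\overline{(w-z_0)}^k$. Then
\[
Z_{\tilde p}(e^{i\theta}u)=e^{i\theta}Z_pu,\qquad\bar Z_{\tilde p}(e^{i\theta}u)=e^{i\theta}\bar Z_pu,
\]
and for $z,w\in D(z_0,\delta)$,
\[
|T(w,z)-\theta(w)+\theta(z)|\les\Lambda(z_0,\delta)\,|z-w|/\delta .
\]
\end{Lemma}

\begin{proof}
Let $H(w)=\sum_{j\ge1}a_{j0}^{z_0}(w-z_0)^j$. Then $p=p(z_0)+H+\bar H+\tilde p$ and $i\theta=\bar H-H$, which gives the two identities.

The twist depends linearly on the polynomial. By Taylor's formula, the twist of $p(z_0)+H+\bar H$ is $-2\Imm(H(w)-H(z))=\theta(w)-\theta(z)$. The twist of $\tilde p$ satisfies the stated bound because $|\p^j\tilde p|\les\Lambda(z_0,\delta)\delta^{-j}$ on $D(z_0,\delta)$.
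\end{proof}

\section{The operator $T_0$.}

We first show that the untwisted kernel
\[
S_{\tau,\ep}(z,w)=e^{-i\tau T(w,z)}\Kse(z,w)
\]
changes little with $\tau$ below the critical radius. This is the only place where (O3) is invoked. We then apply the $T(1)$ theorem at the single value $\tau=0$.

\begin{Lemma}\label{lem:key}
For $z\ne w$ and $\tau\ne\tau'$,
\[
|S_{\tau,\ep}(z,w)-S_{\tau',\ep}(z,w)|\les\frac1{r\,\rho_{\tau-\tau'}(z)} .
\]
\end{Lemma}

\begin{proof}
Put $h=|\tau-\tau'|$, $\rho=\rho_h(z)$ and $\Lambda=\Lambda(z,r)$. If $r>\rho$, the estimate follows from (O1). So assume $r\le\rho$. By \eqref{eq:doub},
\begin{equation}\label{eq:hL}
(r/\rho)^d\le h\Lambda\le(r/\rho)^2 .
\end{equation}
Let $\sigma(u)=\frac1{2\pi}\int_\R e^{i\tau u}S_{\tau,\ep}(z,w)\,d\tau$. Condition (O1) with $k=2$ and condition (O3) give, respectively,
\[
|\sigma(u)|\les\frac1{r^2\Lambda},\qquad|\sigma(u)|\les\frac1{\mu(z,|u|)^2|u|}.
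\]
Also, by \eqref{eq:doub},
\[
\mu(z,|u|)\ge\rho\,(h|u|)^{1/2}\ \text{ if }h|u|\le1,\qquad
\mu(z,|u|)\ge\rho\,(h|u|)^{1/d}\ \text{ if }h|u|\ge1 .
\]
In particular $\sigma\in L^1(\R)$, and $S_{\tau,\ep}=\int e^{-i\tau u}\sigma(u)\,du$ for every $\tau$ by Fourier inversion. Therefore
\begin{align*}
|S_{\tau,\ep}-S_{\tau',\ep}|&\le\int_\R\min\{2,h|u|\}\,|\sigma(u)|\,du\\
&\les\int_0^\Lambda\frac{hu}{r^2\Lambda}\,du+\int_\Lambda^{1/h}\frac{du}{\rho^2u}+\int_{1/h}^\infty\frac{du}{\rho^2(hu)^{2/d}u}\\
&\les\rho^{-2}\big(1+\log(\rho/r)\big).
\end{align*}
The last step uses \eqref{eq:hL}. Since $1+\log(\rho/r)\le\rho/r$, the lemma follows.
\end{proof}

\begin{Proposition}\label{prop:T0}
As $\ep\to0$, the kernels $\Kse$ converge locally uniformly on $\{z\ne w\}\times\R$ to a continuous function $K_\tau(z,w)$. For every $\tau\in\R$ and $f\in C_c^\infty(\C)$, $T_{\tau,\ep}f$ converges in the sense of distributions to a limit $T_\tau f$. These limits have the following properties.
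\begin{enumerate}
\item[(a)] $T_0$ is a Calder\'on-Zygmund operator with kernel $K_0$, and its constants are $\les1$.
\item[(b)] For $\tau\ne0$ and $k\ge0$,
\begin{align}
|K_\tau(z,w)|&\les_k r^{-2}\big(1+r/\rho_\tau(z)\big)^{-k},\label{eq:far}\\
|K_\tau(z,w)-e^{i\tau T(w,z)}K_0(z,w)|&\les\frac1{r\,\rho_\tau(z)}.\label{eq:near}
\end{align}
\item[(c)] For every $\tau$,
\begin{equation}\label{eq:rep}
T_\tau f(z)=T_0f(z)+\int_\C\big(K_\tau(z,w)-K_0(z,w)\big)f(w)\,dw .
\end{equation}
\end{enumerate}
\end{Proposition}

\begin{proof}
By (O1) and Lemma \ref{lem:key}, the $\Kse$ are locally bounded and equicontinuous on $\{z\ne w\}\times\R$. Condition (O4), for $\vp$ and $\psi$ with disjoint supports, shows that they have only one subsequential limit. So they converge. The estimates in (b) follow from (O1), \eqref{eq:doub} and Lemma \ref{lem:key} with $\tau'=0$.

For $(z,w,\tau)$ in a compact set we have $|e^{i\tau T(w,z)}-1|\le Cr$. Lemma \ref{lem:key} then gives $|\Kse-K_{0,\ep}|\le C/r$ on that set, with $C$ independent of $\ep$. In the identity
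\[
\langle T_{\tau,\ep}f,\psi\rangle=\langle T_{0,\ep}f,\psi\rangle+\iint(\Kse-K_{0,\ep})(z,w)f(w)\psi(z)\,dw\,dz,
\]
the last term therefore converges for each $\tau$, and it is locally bounded in $\tau$ uniformly in $\ep$. Integrating against a test function of $\tau$ with integral 1 and using (O4), we find that $\langle T_{0,\ep}f,\psi\rangle$ converges. This proves the convergence of $T_{\tau,\ep}f$ for every $\tau$, and it proves (c).

It remains to prove (a). We argue as in \cite[Lemma 5.2]{Rai06a}, but only at $\tau=0$. There (O1) says that $|K_{0,\ep}|+r|\nabla K_{0,\ep}|\les r^{-2}$. Together with (O2) and a partition of unity, this shows that $T_{0,\ep}$ maps $\mathcal S$ continuously into $L^\infty$.

Let $\vp$ be supported in $D(z_0,\delta)$, with $|\nabla^j\vp|\le\delta^{-j}$ for $j\le N_0$. By (O2) and (O1),
\[
|T_{0,\ep}\vp(z)|\les\min\{1,\delta^2|z-z_0|^{-2}\},
\]
so $\|T_{0,\ep}\vp\|_{L^2}\les\delta$. The same holds for the adjoint. By the $T(1)$ theorem \cite[Chapter VII, \S3]{St93}, the $T_{0,\ep}$ are uniformly bounded on $L^2$. The $L^2$ bound and the size and Lipschitz estimates of the kernels pass to the limit.
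\end{proof}

Now let $f\in L^1(\C)$, or let $f\in L^q(\omega)$ with $\omega\in A_q$. Then $\int|f(w)|(1+|w|)^{-2}\,dw<\infty$. Let $E_f$ be the set of full measure on which $T_0f$ is defined and $Mf<\infty$.

For fixed $z$ and bounded $\tau$, we have $|K_\tau-K_0|\le C\min\{r^{-1},r^{-2}\}$. Hence, for $z\in E_f$, the integral in \eqref{eq:rep} converges absolutely and is continuous in $\tau$ by dominated convergence. We take \eqref{eq:rep} as the definition of $T_\tau f(z)$, for all $\tau$ at once. The estimates of the next section show that on $L^q(\omega)$, $q>1$, this is the bounded extension of $T_\tau$ from $C_c^\infty(\C)$.

\section{$L^q$ boundedness of the maximal operator.}

We prove Theorem \ref{thm:max} by dominating $T_\tau f$ pointwise by a Carleson operator. If $K$ is the kernel of a Calder\'on-Zygmund operator on $\C$, set
\[
\Car_Kf(z)=\sup_{P}\ \sup_{0<R_1<R_2}\Big|\int_{R_1<|z-w|<R_2}K(z,w)e^{iP(w)}f(w)\,dw\Big|,
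\]
where $P$ runs over the real polynomials on $\R^2$ of degree at most $d$.

\begin{Theorem}[Zorin-Kranich \cite{ZK21}]\label{thm:ZK}
For $1<q<\infty$, $\Car_K$ is bounded on $L^q(\C)$. The bound depends only on $q$, $d$, the constants in the size and H\"older estimates of $K$, and the $L^2$ norm of the operator.
\end{Theorem}

It is known that this implies
\begin{equation}\label{eq:ZKw}
\|\Car_Kf\|_{L^q(\omega)}\le C\|f\|_{L^q(\omega)},\qquad\omega\in A_q;
\end{equation}
see \cite{GMS} and the introduction of \cite{ZK21}. We recall the argument, for bounded $f$ with compact support.

Let $Q$ be a square. Since the phase depends only on $w$, the kernel estimates bound the oscillation of $\Car_K(f1_{\C\setminus5Q})$ on $Q$ by $C\inf_QMf$. Theorem \ref{thm:ZK} bounds the mean of $\Car_K(f1_{5Q})$ over $Q$ by $C_s\langle|f|^s\rangle_{5Q}^{1/s}$ for any $s>1$. So the sharp maximal function of $\Car_Kf$ is at most $C_s(M|f|^s)^{1/s}$. Choose $s>1$ with $\omega\in A_{q/s}$ and apply the Fefferman-Stein inequality. Fatou's lemma extends the result to all $f\in L^q(\omega)$.

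\begin{Lemma}\label{lem:pointwise}
For $z\in E_f$ and all $\tau\in\R$,
\[
|T_\tau f(z)|\le|T_0f(z)|+2\,\Car_{K_0}f(z)+C\,Mf(z),
\]
where $C$ depends only on $d$ and the structure constants.
\end{Lemma}

\begin{proof}
Let $\tau\ne0$, $\rho=\rho_\tau(z)$ and $0<\eta<\rho$. By \eqref{eq:rep},
\begin{align*}
T_\tau f(z)=T_0f(z)&-\int_{r>\eta}K_0f\,dw+\int_{\eta<r\le\rho}e^{i\tau T(w,z)}K_0f\,dw\\
&+\int_{\eta<r\le\rho}\big(K_\tau-e^{i\tau T(w,z)}K_0\big)f\,dw+\int_{r>\rho}K_\tau f\,dw\\
&+\int_{r\le\eta}(K_\tau-K_0)f\,dw .
\end{align*}
Each of the first two integrals is at most $\Car_{K_0}f(z)$ in modulus, because $\tau T(\cdot,z)$ is a real polynomial of degree at most $d$. By \eqref{eq:near} and \eqref{eq:far}, the next two are bounded by a multiple of
\[
\int_{r\le\rho}\frac{|f(w)|}{r\rho}\,dw+\int_{r>\rho}\frac{\rho\,|f(w)|}{r^3}\,dw\les Mf(z).
\]
The last integral tends to 0 with $\eta$.
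\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
The statements about $T_0$ and about continuity in $\tau$ were proved in the previous section. Estimate \eqref{eq:max} follows from Lemma \ref{lem:pointwise}, from \eqref{eq:ZKw}, and from the boundedness of $T_0$ and $M$ on $L^q(\omega)$. The hypotheses are symmetric under taking adjoints. Finally, the set $E_f$ and the majorant in Lemma \ref{lem:pointwise} depend on the family and on $p$ only through $T_0$, $d$ and the structure constants. This gives the last assertion.
\end{proof}

\section{The Green operators.}

We prove Theorem \ref{thm:green} directly from the equation, without appealing to the OPF calculus. In this section $\tau=1$ and $\rho=\rho_1$. The first lemma is a weak form of the kernel estimates in \cite{Chr91,Rai06b}. We include a proof to make clear that the constant depends only on $d$.

\begin{Lemma}\label{lem:L4}
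If $p\in\mathcal P_d$, $\rho(0)=1$ and $f\in C_c^\infty(\C)$, then $\|G_pf\|_{L^4(D(0,3))}\les Mf(0)$.
\end{Lemma}

\begin{proof}
Let $g\in C_c^\infty(D(0,3))$ with $\|g\|_{L^{4/3}}\le1$, and let $u=G_pg$. Since $G_p$ is self-adjoint, it suffices to show that $|u(w)|\les(1+|w|)^{-3}$.

The function $u$ is smooth and square integrable. As in \cite{Ber96}, we use Kato's inequality:
\[
\Delta|u|\ge V|u|-4|g|,\qquad V=\Delta p\ge0 .
\]
Thus $|u|$ is subharmonic off the support of $g$, and it tends to 0 at infinity by the mean value inequality. For $R\ge3$, the maximum principle gives
\[
m(R):=\sup_{|w|\ge R}|u|=\max_{|w|=R}|u| .
\]

Let $D=D(z,\lambda\rho(z))$ with $\lambda\in\{1,4\}$, and let $D'$ be the concentric disc with $3/4$ of the radius. After $D$ is rescaled to the unit disc, $V$ becomes a nonnegative polynomial whose coefficients have total size $\sim\Lambda(z,\lambda\rho(z))\sim1$. By equivalence of norms on polynomials, its Green potential $U$ on $D$ satisfies $0\le U\le C_0$ on $D$ and $U\gtrsim1$ on $D'$.

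Set $\psi=1-U/(1+C_0)$. Then $\Delta\psi=V/(1+C_0)\le V\psi$, $\psi=1$ on $\p D$, and $\psi\le1-c$ on $D'$, where $c=c(d)>0$. Let $U_g$ be the Green potential of $4|g|$ on $D$. The function $\phi=|u|-\psi\max_{\p D}|u|-U_g$ satisfies $\Delta\phi\ge V\phi$ in $D$ and $\phi\le0$ on $\p D$. Hence $\phi\le0$ in $D$, and
\begin{equation}\label{eq:barrier}
\sup_{D'}|u|\le(1-c)\max_{\p D}|u|+\sup_DU_g .
\end{equation}

First take $D=D(0,4)$. Then $\sup U_g\les1$ by H\"older's inequality, and $m(4)\le m(3)\le\sup_{D'}|u|$. So \eqref{eq:barrier} gives $\|u\|_{L^\infty}\les1$.

Next let $|w|=R$ be large, depending on $d$. By \eqref{eq:doub} and \eqref{eq:center},
\[
\Lambda(w,\delta)\gtrsim(\delta/R)^d\Lambda(0,R)\ge(\delta/R)^dR^2\qquad\text{for }\delta\le R .
\]
Hence $\rho(w)\le CR^{1-2/d}$. Taking $D=D(w,\rho(w))$ in \eqref{eq:barrier}, where now $U_g=0$, we obtain $m(R)\le(1-c)\,m(R-CR^{1-2/d})$. Iterating this between $R$ and $R/2$ gives $m(R)\les\exp(-c'R^{2/d})$, which is more than we need.
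\end{proof}

Let $D^\alpha$ be the operator obtained from $Y_p^\alpha$ by setting $p=0$. Let $N$ be convolution with $-\frac2\pi\log|w|$, the fundamental solution of $-\frac14\Delta$. For $h\in C_c^\infty(\C)$,
\begin{equation}\label{eq:beurling}
D^\alpha Nh(z)=\mathrm{p.v.}\int k_\alpha(z-w)h(w)\,dw+c_\alpha h(z),
\end{equation}
where $(k_\alpha(w),c_\alpha)$ is $(\pi^{-1}w^{-2},0)$, $(\pi^{-1}\bar w^{-2},0)$ or $(0,-1)$.

\begin{Lemma}\label{lem:green}
For $p\in\mathcal P_d$ and $f\in C_c^\infty(\C)$, we have $|Y_p^\alpha G_pf|\les\Car_{k_\alpha}f+Mf$ everywhere.
\end{Lemma}

\begin{proof}
The assertion is invariant under translations and dilations of $p$ and $f$. So it is enough to prove it at 0 when $\rho(0)=1$. Take $\theta$ and $\tilde p$ from Lemma \ref{lem:gauge} with $z_0=0$, and set $v=e^{i\theta}G_pf$ and $g=e^{i\theta}f$. Then $\Box_{\tilde p}v=g$. The coefficients of $\tilde p$ are at most 1 in modulus, and $\nabla\tilde p(0)=0$. Consequently
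\begin{equation}\label{eq:YD}
Y_p^\alpha G_pf(0)=D^\alpha v(0)+O(|v(0)|),
\end{equation}
and $\Box_{\tilde p}=-\frac14\Delta+a\cdot\nabla+b$, where $a$ and $b$ are polynomials with coefficients $\les1$ and $a(0)=0$. For a cutoff function $\chi$ it follows that
\begin{equation}\label{eq:local}
\chi v=N(\chi g)+NF,\qquad F=A\cdot\nabla v+Bv,
\end{equation}
where $A=-\chi a-\frac12\nabla\chi$ and $B=-\chi b-\frac14\Delta\chi$. We use \eqref{eq:local} twice.

First let $\chi\in C_c^\infty(D(0,3))$ equal 1 on $D(0,2)$. Write $F=\operatorname{div}(Av)+(B-\operatorname{div}A)v$. The Calder\'on-Zygmund inequality and Lemma \ref{lem:L4} give $\|\nabla NF\|_{L^4(D(0,2))}\les Mf(0)$. Now $|w|^{-5/4}$ is locally in $L^{4/3}$, and $\int|w|^{-5/4}|w-y|^{-1}\,dw\les|y|^{-1/4}$. Therefore
\[
J:=\int_{D(0,2)}\frac{|\nabla v(w)|}{|w|^{5/4}}\,dw\les\int_{D(0,3)}\frac{|f(y)|}{|y|^{1/4}}\,dy+Mf(0)\les Mf(0).
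\]
Integration along rays gives
\[
\int_{D(0,2)}\frac{|v(w)-v(0)|}{|w|^2}\,dw\le\int_{D(0,2)}\frac{|\nabla v(w)|}{|w|}\log\frac2{|w|}\,dw\les J .
\]
Hence also $|v(0)|\les\|v\|_{L^1(D(0,2))}+J\les Mf(0)$.

Second, let $\chi\in C_c^\infty(D(0,2))$ be radial and equal to 1 on $D(0,1)$. Since $A(0)=0$, we have $F(0)=B(0)v(0)$ and
\[
|F(w)-F(0)\chi(w)|\les|w||\nabla v(w)|+|v(w)-v(0)|+|w||v(0)| .
\]
The kernel $k_\alpha$ has mean zero on circles. So \eqref{eq:beurling} and the bounds just proved give $|D^\alpha NF(0)|\les Mf(0)$.

Finally, $\theta$ is a real polynomial of degree at most $d$. Splitting the integral in \eqref{eq:beurling} at $|w|=1$, we obtain
\[
|D^\alpha N(\chi e^{i\theta}f)(0)|\le\Car_{k_\alpha}f(0)+C\,Mf(0).
\]
The lemma now follows from \eqref{eq:YD} and \eqref{eq:local}.
\end{proof}

The majorant in Lemma \ref{lem:green} does not depend on $p$, so Theorem \ref{thm:green} follows from \eqref{eq:ZKw}.

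\section{Endpoint and weighted estimates for fixed $\tau$.}

On a square of critical size, $T_\tau$ is a conjugate of $T_0$ up to a harmless error, and distant squares interact weakly. This localization is familiar from \cite{RS87} and from the theory of Schr\"odinger operators \cite{Shen96,BHS}. No estimate for oscillatory integrals is needed.

Fix $\tau\ne0$ and write $\rho=\rho_\tau$. Let $Q_\nu$ be the maximal dyadic squares with $\ell(Q)\le\rho(c_Q)$, and denote their centers and side lengths by $c_\nu$ and $\ell_\nu$. By Lemma \ref{lem:rho} and maximality, they tile $\C$ and $\rho\sim\ell_\nu$ on $3Q_\nu$.

If $w\in\lambda Q_\nu$ with $\lambda\ge1$, the same lemma gives $\rho(w)/\lambda\les\ell_\nu\les\lambda^d\rho(w)$, and so $Q_\nu\subset D(w,C\lambda^{d+1}\rho(w))$. Comparing areas, we get
\begin{equation}\label{eq:overlap}
\sum_\nu1_{\lambda Q_\nu}\les\lambda^{2d+4}.
\end{equation}

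\begin{Lemma}\label{lem:loc}
Let $f$ be bounded with compact support. Set $f_\nu=f1_{3Q_\nu}$ and $\theta_\nu=\tau T(\cdot,c_\nu)$. For every $k\ge0$, almost everywhere on $Q_\nu$,
\[
|T_\tau f|\les_k|T_0(e^{i\theta_\nu}f_\nu)|+Mf_\nu+\sum_{j\ge1}2^{-jk}\langle|f|\rangle_{2^jQ_\nu}.
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:far}, the last sum bounds $T_\tau(f-f_\nu)$ on $Q_\nu$. For the local part we use the identity
\begin{multline*}
T_\tau f_\nu(z)-e^{-i\theta_\nu(z)}T_0(e^{i\theta_\nu}f_\nu)(z)\\
=\int\big(K_\tau(z,w)-e^{i(\theta_\nu(w)-\theta_\nu(z))}K_0(z,w)\big)f_\nu(w)\,dw .
\end{multline*}
It is trivial for the approximating operators. It passes to the limit on test functions because its kernel is locally $O(1/r)$ uniformly in $\ep$, and it extends to $f_\nu$ by density in $L^2(3Q_\nu)$.

For $z,w\in3Q_\nu$, Lemma \ref{lem:gauge} gives $|\tau T(w,z)-\theta_\nu(w)+\theta_\nu(z)|\les r/\ell_\nu$. Together with \eqref{eq:near}, this shows that the kernel is $O(1/(r\ell_\nu))$. So the integral is $O(Mf_\nu(z))$.
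\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $1\le q<\infty$, and let $f$ be bounded with compact support. Extend $\omega|_{3Q_\nu}$ to a weight $\omega_\nu$ on $\C$ by repeated reflection in the sides of $3Q_\nu$. A square of side at most $3\ell_\nu$ folds, at most four-to-one, into a subsquare of $3Q_\nu$ with the same side length. Means over larger squares are bounded by a multiple of the means over $3Q_\nu$. Since $\rho\sim\ell_\nu$ on $3Q_\nu$, we conclude that $[\omega_\nu]_{A_q}\les[\omega]_{q,\gamma}$.

For $q>1$, the operators $T_0$ and $M$ have norm $\les[\omega_\nu]_{A_q}^{\max\{1,1/(q-1)\}}$ on $L^q(\omega_\nu)$, by \cite{Hyt12} and \cite{Buc93}. For $q=1$, they map $L^1(\omega_\nu)$ to $L^{1,\infty}(\omega_\nu)$ with bounds controlled by $[\omega_\nu]_{A_1}$. Apply these estimates to the first two terms in Lemma \ref{lem:loc}. Then sum the $q$th powers of the norms, or the measures of the level sets, over $\nu$, using \eqref{eq:overlap} with $\lambda=3$.

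For the third term, H\"older's inequality gives
\[
\omega(Q_\nu)\langle|f|\rangle_{2^jQ_\nu}^q\les2^{j\gamma}[\omega]_{q,\gamma}\int_{2^jQ_\nu}|f|^q\omega .
\]
By \eqref{eq:overlap}, the contribution of this term has $L^q(\omega)$ norm at most
\[
C\sum_{j\ge1}2^{-jk}\big(2^{j(\gamma+2d+4)}[\omega]_{q,\gamma}\big)^{1/q}\|f\|_{L^q(\omega)} .
\]
Choosing $k>\gamma+2d+4$ completes the proof.
\end{proof}

\section{Sharpness of the maximal estimate.}

\subsection{The endpoint $q=1$.}

Far from the origin, $T_\tau$ resembles a linearly modulated copy of $T_0$. This explains why a theorem of Carleson type enters the proof of Theorem \ref{thm:max}. It also lets us use Kronecker's theorem on sums of point masses, as in the classical constructions of divergent Fourier series by Kolmogorov and Kahane.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
If $k\in L^1$, then $\Car_{K_0}f\le|k|*|f|$, and Lemma \ref{lem:pointwise} gives weak type $(1,1)$.

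Conversely, suppose the weak type inequality holds with constant $B$. Approximate point masses by normalized indicator functions of small discs. By the continuity of $K_\tau$ and Fatou's lemma, for any points $w_1,\dots,w_n$,
\begin{equation}\label{eq:masses}
\Big|\Big\{z:\sup_\tau\Big|\sum_jK_\tau(z,w_j)\Big|>s\Big\}\Big|\le\frac{Bn}s .
\end{equation}

Let $m=\deg p\ge2$, and let $p_m$ be the top homogeneous part of $p$. Choose $\zeta$ with $\p p_m(\zeta)\ne0$, and set $L(w)=-2\Imm(\p p_m(\zeta)w)$. Fix $\lambda\ne0$ and let $\tau_R=\lambda R^{1-m}$.

For fixed $z$, the derivatives of $p$ of order at least 2 are $O(R^{m-2})$ at $R\zeta+z$. Hence, as $R\to\infty$,
\[
\tau_RT(R\zeta+w,R\zeta+z)\to\lambda\big(L(w)-L(z)\big),\qquad\rho_{\tau_R}(R\zeta+z)\to\infty .
\]
By \eqref{eq:near}, $K_{\tau_R}(R\zeta+z,R\zeta+w)\to e^{i\lambda(L(w)-L(z))}k(z-w)$.

Apply \eqref{eq:masses} to the points $R\zeta+w_j$, translate, and use Fatou's lemma again. This gives \eqref{eq:masses} with $\sup_\lambda|\sum_je^{i\lambda L(w_j)}k(z-w_j)|$ in place of the supremum over $\tau$. If the numbers $L(w_j)$ are linearly independent over $\mathbb Q$, Kronecker's theorem turns this into
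\begin{equation}\label{eq:abs}
\Big|\Big\{z:\sum_j|k(z-w_j)|>s\Big\}\Big|\le\frac{Bn}s .
\end{equation}

Let $\kappa\not\equiv0$ be continuous, with $0\le\kappa\le|k|$ and compact support in $D(0,t)\setminus\{0\}$. Choose configurations $w_1,\dots,w_n$, with the $L(w_j)$ independent, that become equidistributed in $D(0,2t)$ as $n\to\infty$. For each $z\in D(0,t)$,
\[
\frac1n\sum_j\kappa(z-w_j)\to\frac{\|\kappa\|_{L^1}}{4\pi t^2}.
\]
Taking $s=n\|\kappa\|_{L^1}/(8\pi t^2)$ in \eqref{eq:abs} and letting $n\to\infty$ gives $\|\kappa\|_{L^1}\le8B$. Hence $\|k\|_{L^1}\le8B$.

For an example, let $p=|z|^2$, so that the hypersurface is the Heisenberg group. The kernel $z^2(|z|^4+t^2)^{-3/2}$ is smooth away from the origin, homogeneous of degree $-4$, and of mean zero. Convolution with its principal value is therefore an NIS operator of order 0, and it yields an OPF operator by \cite[Theorem 2.2]{Rai06a}. Integration in $t$ gives $k(z)=2z^2/|z|^4$, which is not integrable.
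\end{proof}

\subsection{The cancellation condition in $\tau$.}

Without (O3), different dyadic values of $\tau$ can carry unrelated singular integrals. The construction below is modeled on the maximal multiplier counterexample in \cite{CGHS}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
For $p=|z|^2$ we have $\Lambda(z,\delta)=\delta^2$ and $T(w,z)=i(\bar zw-z\bar w)$. Let $\kappa\not\equiv0$ be smooth, real, odd and supported in $\{1/2\le|y|\le1\}$. Set $\kappa_j(y)=4^j\kappa(2^jy)$ for $j\ge0$. Let $\eta\in C_c^\infty((1/2,2))$ with $\eta(1)=1$.

For each $l\ge0$ choose a finitely supported sequence $(e_{jl})_{j\ge0}$ with values in $\{-1,0,1\}$, in such a way that every such sequence occurs for infinitely many $l$. Define
\[
K_\tau(z,w)=e^{i\tau T(w,z)}F_\tau(z-w),\qquad F_\tau=\sum_{l\ge0}\eta(4^l\tau)\sum_{j\ge0}e_{jl}\kappa_j ,
\]
and obtain $\Kse$ by keeping only the terms with $l\le1/\ep$. For each $\tau$, at most one $l$ contributes. The adjoint kernel has the same form.

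We check the hypotheses. The kernel vanishes unless $r\le1$ and $|\tau|\le2$, and $|F_\tau|+r|\nabla F_\tau|\les r^{-2}$. Each operator $Y$ in (O1) satisfies $|YK_\tau|\les|\nabla F_\tau|+|\tau|r|F_\tau|$. This gives (O1).

For (O2), let $\vp\in C_c^\infty(D(z_0,\delta))$ and $\Phi(w)=e^{i\tau T(w,z)}\vp(w)$. When $r\le1$ and $|\tau|\le2$,
\[
|\nabla\Phi|\les|Z_{\tau p}\vp|+|\bar Z_{\tau p}\vp|+|\vp| .
\]
If $2^{-j}\le\delta$, then since $\kappa_j$ has mean zero,
\[
\Big|\int\kappa_j(z-w)\Phi(w)\,dw\Big|\les2^{-j}\big(\|Z_{\tau p}\vp\|_\infty+\|\bar Z_{\tau p}\vp\|_\infty+\|\vp\|_\infty\big).
\]
If $2^{-j}>\delta$, the integral is $O(4^j\delta^2\|\vp\|_\infty)$. Summing over $j\ge0$ gives (O2). Condition (O4) then follows by bounded convergence.

Now let $f$ be bounded with compact support. Let $\tau=4^{-l}\to0$ along the values of $l$ that carry a given sequence $(e_j)$. Then $T_\tau f\to\sum_je_j\,\kappa_j*f$ pointwise. Hence
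\[
\sup_\tau|T_\tau f|\ge\frac12\sum_j|\kappa_j*f| .
\]
Choose $\xi\in\R^2$ with $\hat\kappa(\xi)\ne0$. Since $\hat\kappa$ is a Schwartz function vanishing at 0, there is an integer $b\ge1$ with $\sum_{n\ne0}|\hat\kappa(2^{bn}\xi)|\le\frac12|\hat\kappa(\xi)|$. Take
\[
f(z)=1_{D(0,2)}(z)\sum_{n=1}^Je^{i2^{bn}\xi\cdot z}.
\]
On $D(0,1)$ we have $|\kappa_{bn}*f|\ge\frac12|\hat\kappa(\xi)|$ for $1\le n\le J$. So $\sup_\tau|T_\tau f|\gtrsim J$ there. On the other hand, $\|f\|_{L^2}\les J^{1/2}$ by Parseval's identity, and $\|f\|_{L^\infty}\le J$. Thus $\|f\|_{L^q}=o(J)$ for every $q<\infty$, and \eqref{eq:goal} fails.
\end{proof}

\end{document}
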